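\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}
\baselineskip=16pt

\title{Classification of Complex Lie Algebras of Finite Coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the left multiplication operators of a graded Lie algebra of
maximal class give rise to 1-cocycles with values in modules with
1-dimensional homogeneous components, unless the structure constants satisfy
a linear recurrence. These cocycles determine the algebra. As a result, the
infinite-dimensional pro-nilpotent complex Lie algebras of finite coclass are
classified modulo their finite-dimensional hypercenters, with no grading
assumed. Each quotient either belongs to an explicit metabelian family or is
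one of a countable list of Lie algebras of formal vector fields on the line.
In particular, we obtain all pro-nilpotent Lie algebras of maximal class. The
lists of Vergne, Fialowski, Shalev--Zelmanov and Barron--Kerner--Tvalavadze
for maximal class appear as special cases.
\end{abstract}

\maketitle

\section{Introduction}

The coclass of a nilpotent Lie algebra is its dimension minus its nilpotency
class. Lie algebras of coclass one (also called filiform Lie algebras, or Lie
algebras of maximal class) came to prominence in the work of M. Vergne on the
variety of nilpotent Lie algebras (\cite{V}). They later supplied the first
nilpotent Lie groups without left-invariant affine structures (\cite{Be}, see
also \cite{Bu}). In the theory of finite $p$-groups, the coclass was proposed
as the main invariant by Leedham-Green and Newman (\cite{LN}), whose
conjectures were proved in \cite{L} and \cite{S}. At the center of that theory
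is the description of the infinite objects: a pro-$p$ group of finite coclass
has an abelian normal subgroup of finite index.

The corresponding statement for complex Lie algebras is false, because the
positive part of the Witt algebra has maximal class and is not solvable. So one
is led to ask what the infinite-dimensional Lie algebras of finite coclass are,
and whether the Witt algebra accounts for all the non-solvable ones. The
difficulty is already present in the graded Lie algebras with a basis
$\{x,y_0,y_1,\ldots\}$ such that
$$[x,y_i]=y_{i+1},\qquad [y_i,y_j]=c(i,j)y_{i+j+q},\eqno(1.1)$$
where $q$ is a fixed positive integer. Here the Jacobi identity is an infinite
system of quadratic equations, and the number of unknowns in its first equation
grows with $q$.

Several cases are known. Vergne's results cover $q=1$. Fialowski's
classification in \cite{F} gives three algebras for $q=2$. Shalev and Zelmanov
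began a coclass theory in characteristic zero in \cite{SZ}. They proved the
analogues of the coclass conjectures for graded Lie algebras generated in degree
one, and they characterized the positive part of the Witt algebra in the case
$q=2$. Fialowski and Wagemann studied the homogeneous deformations of
nonpositive weight of the algebra with $c=0$ (\cite{FW}); equation (1.1)
corresponds to the weight $q-2$. Millionshchikov wrote down the equations of the
variety of all Lie algebras of maximal class (\cite{M}). In partial answer to his
question, Barron, Kerner and Tvalavadze settled $q=3$, and treated general $q$
under an additional hypothesis (\cite{BKT}). As far as we know, the problem has
remained open for general $q$, for maximal class without a grading, and for
higher coclass.

We solve it in all these cases. The starting point is an idea of Kong, Chen and
Bai (\cite{KCB}). They classified the graded left-symmetric algebra structures on
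the Witt algebra by regarding the left multiplication operators as a module with
1-dimensional weight spaces, after which the unknown product is governed by a
linear condition, that of a 1-cocycle. In our problem the Lie algebra itself is
unknown, so there is no list of modules to appeal to, and we use the
correspondence in the other direction. The left multiplication operators of
(1.1) generate an algebraic family of modules with 1-dimensional homogeneous
components. If this family has a first pole, then the residues there are
1-cocycles, the simplest of which is a compatible graded left-symmetric algebra
structure. The cocycle conditions are linear in $c$, and together with the Jacobi
identity they lead to the Witt algebra. If there is no such pole, then $c$
satisfies a linear recurrence and the algebra is metabelian.

The final result (Theorem 4.5) says that an infinite-dimensional pro-nilpotent
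Lie algebra of coclass $r$ has a hypercenter of dimension less than $r$, and that
the quotient by it is either one of the metabelian algebras of Example 2.3 or one
of the algebras
$$\C(z^2+\alpha z^3)\frac{d}{dz}+z^{q+1}\C[[z]]\frac{d}{dz},\qquad
q\geq2,\quad\alpha\in\{0,1\}.\eqno(1.2)$$

Some comments on the methods and the scope may be useful.

$\circ$\quad The modules that we use are the thread modules of Benoist
(\cite{Be}). Following the poles of a nonlinear recurrence is familiar from the
singularity confinement test for discrete integrable systems (\cite{GRP}).

$\circ$\quad None of the earlier classifications is used, and no step depends on
machine computation.

$\circ$\quad In coclass one the hypercenter is zero, so the algebras themselves
are classified. In higher coclass we do not list the finite-dimensional
hypercentral extensions of the algebras that we find.

Section 2 contains the definitions, the examples and a cohomological fact about
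the Witt algebra. In Section 3 we construct the cocycles and classify the
algebras (1.1). In Section 4 we remove the grading, pass to arbitrary finite
coclass and determine the isomorphisms.

The ground field is $\C$, and the indices $i,j$ are nonnegative integers unless
another range is given.

\section{Preliminaries and basic examples}

{\bf Definition 2.1.} For a Lie algebra $L$, put $L^1=L$ and $L^{n+1}=[L,L^n]$.
We call $L$ pro-nilpotent if the natural map $L\rightarrow\varprojlim L/L^n$ is
an isomorphism. The coclass of an infinite-dimensional pro-nilpotent Lie algebra
$L$ is
$$\sup_{n\geq1}\,(\dim L/L^{n+1}-n).$$
If it equals one, then $L$ is of maximal class. The hypercenter $Z_\infty(L)$ is
the union of the upper central series of $L$.

Recall that if $G_n$ are finite-dimensional Lie algebras with
$G_n=G_{n+1}/G_{n+1}^{n+1}$, then $L=\varprojlim G_n$ is pro-nilpotent and
$L/L^{n+1}=G_n$. Thus our results apply to residually nilpotent Lie algebras of
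finite coclass through their completions.

{\bf Example 2.2.} Let $e_n=z^{n+1}\frac{d}{dz}$, so that
$[e_i,e_j]=(j-i)e_{i+j}$, and let $W_q=z^{q+1}\C[[z]]\frac{d}{dz}$. For $q\geq2$
and $\alpha\in\{0,1\}$, put
$$W(q,\alpha)=\C(e_1+\alpha e_2)+W_q.$$
Then $W(q,\alpha)^n=W_{q+n-1}$ for $n\geq2$. So $W(q,\alpha)$ is of maximal class.
It has zero center and is not solvable. Note that $W(2,0)=W(2,1)=W_1$.

{\bf Example 2.3.} Let $D$ be an indeterminate, let $V\subset D\C[[D]]$ be a
finite-dimensional subspace containing $D$, and let $\lambda$ be a linear form on
$V$ with $\lambda(D)=0$. The space $V\oplus\C((D))$ is a metabelian Lie algebra
with the bracket
$$[(v_1,g_1),(v_2,g_2)]=(0,v_1g_2-v_2g_1).$$
It has the subalgebra
$$M(V,\lambda)=\{(v,g)\mid v\in V,\ g\in\lambda(v)D^{-1}+\C[[D]]\},$$
whose center is zero. The derived algebra of $M(V,\lambda)$ is $D\C[[D]]$ if
$\lambda=0$ and $\C[[D]]$ otherwise. Hence the coclass is $\dim V$ in the first
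case and $\dim V-1$ in the second.

By a functional we mean a linear map $\nu:\C[t]\rightarrow\C$. For
$g,\varphi\in\C[t]$ we write
$$(g\nu)(\varphi)=\nu(g\varphi),\qquad\nu^*(\varphi(t))=\nu(\varphi(1-t)),\qquad
s=t(1-t).$$
We say that $\nu$ has finite support if $g\nu=0$ for some $g\neq0$. Then $\nu$ is
a linear combination of derivatives evaluated at finitely many points, which form
its support. Evaluation at $\tau$ is denoted by $\varepsilon_\tau$. The formula
$$f(i,j)=\nu\big((1-t)^it^j\big)\eqno(2.1)$$
is a bijection between functionals and arrays satisfying
$f(i,j)=f(i+1,j)+f(i,j+1)$.

In equation (1.1), $\ad x$ is a derivation if and only if $c$ is such an array.
Let $\mu$ be the corresponding functional. Then (1.1) defines a Lie algebra if and
only if $\mu^*=-\mu$ and
$$c(j,k)c(i,j+k+q)-c(i,k)c(j,i+k+q)=c(i,j)c(i+j+q,k)\eqno(2.2)$$
for all $i,j,k\geq0$.

{\bf Definition 2.4.} This Lie algebra, graded by $\deg x=1$ and $\deg y_i=q+i$,
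is denoted by $\g(q,\mu)$ and is called a graded Lie algebra of maximal class of
type $q$.

The subalgebra spanned by $x,y_r,y_{r+1},\ldots$ is $\g(q+r,s^r\mu)$. This allows
us to increase $q$ when convenient.

{\bf Definition 2.5.} Let $b(k)$ be elements of a commutative $\C$-algebra,
indexed by $\Z$ or by a half-line in $\Z$, and put
$b_i(k)=\sum_{n=0}^i(-1)^n\binom inb(k+n)$. We call $b$ a thread sequence of
$\g(q,\mu)$ if
$$b_j(k)b_i(k+q+j)-b_i(k)b_j(k+q+i)=c(i,j)b_{i+j+q}(k)\eqno(2.3)$$
whenever the terms are defined.

For a complex sequence indexed by $k\geq0$, equation (2.3) says that
$$xv_j=v_{j+1},\qquad y_iv_j=f(i,j)v_{i+j+q},\qquad\mbox{where }f(i,j)=b_i(j),$$
defines a module with a basis $\{v_j\mid j\geq0\}$. The array $f$ corresponds by
(2.1) to the functional $\nu$ with $\nu(t^j)=b(j)$. Let $R$ be a nonzero
polynomial. The map $y_i\mapsto R(i)v_i$ is a 1-cocycle of the ideal
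$\bigoplus_i\C y_i$ with values in this module if and only if
$$R(j)f(i,j)-R(i)f(j,i)=R(i+j+q)c(i,j).\eqno(2.4)$$
In this case we call $(\nu,R)$ a cocycle pair.

{\bf Proposition 2.6.} Let $(\nu,R)$ be a cocycle pair.

(1) If $R$ is not constant, then $(t\nu,\Delta R)$ is a cocycle pair, where
$\Delta R(n)=R(n+1)-R(n)$.

(2) If $R$ is constant, then $\nu-\nu^*=\mu$, and $y_iy_j=f(i,j)y_{i+j+q}$ is a
compatible left-symmetric algebra structure on $\bigoplus_i\C y_i$. That is, its
commutator is the given bracket and its left multiplication operators form a
representation.

{\bf Proof.} The functional $t\nu$ belongs to the submodule spanned by
$v_1,v_2,\ldots$. Adding equation (2.4) for $(i+1,j)$ and for $(i,j+1)$, and
subtracting it for $(i,j)$, we get (1). Part (2) restates equations (2.3) and
(2.4), as in \cite[Section 3]{KCB}.\hfill$\Box$

We also need the vanishing of two cohomology spaces. For $q=1$, results of this
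kind go back to Feigin, Fuchs and Fialowski (see \cite{Fu}). We give a direct
proof, which follows the Gelfand--Fuchs principle of examining the support of a
cocycle. For a function $\beta$ on the integers $\geq q$, put
$$(d_w\beta)(i,j)=(j-i)\beta(i+j)-(j-i-w)\beta(i)-(j-i+w)\beta(j).\eqno(2.5)$$
Thus $d_w\beta=0$ if and only if $e_i\mapsto\beta(i)e_{i+w}$ is a derivation.

{\bf Proposition 2.7.} Let $q\geq1$ and $w\geq0$ be integers, and let $i,j,k$
range over the integers $\geq q$.

(1) If $d_w\beta=0$, then $\beta(i)=\gamma(i-w)$ for a constant $\gamma$. That is,
the derivation is $\gamma\ad e_w$.

(2) If $w\geq1$ and a skew-symmetric array $\psi$ satisfies
$$\sum_{\rm cyclic}\big((j-i)\psi(i+j,k)+(k-i-j-w)\psi(i,j)\big)=0,\eqno(2.6)$$
then $\psi=d_w\beta$ for some $\beta$.

{\bf Proof.} Regard $\beta$ and $\psi$ as linear forms on $X^q\C[X]$ and
$(XY)^q\C[X,Y]$, with $\beta(X^i)=\beta(i)$ and $\psi(X^iY^j)=\psi(i,j)$. Write
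$\theta_X=X\partial/\partial X$, and put
$$G^\sharp(X)=((\theta_Y-\theta_X)G)(X,X),\qquad
J=(XY)^q(X-1)^4(Y-1)^4\C[X,Y].$$
The last two terms of (2.5) involve only values and first derivatives along $Y=1$
and $X=1$. Hence $(d_w\beta)(G)=\beta(G^\sharp)$ for $G\in J$.

(1) Taking $G=(Y-X)X^n(XY)^q(X-1)^4(Y-1)^4$, we see that $\beta$ vanishes on
$X^{2q+1}(X-1)^8\C[X]$. So $\beta$ agrees with a polynomial $P$ for $i>2q$, and
$d_wP=0$ identically. If $w=0$, then $P$ is additive. If $w\neq0$, then putting
$j=0$ gives $wP(i)=(w-i)P(0)$. In both cases $P(i)=\gamma(i-w)$. After subtracting
$P$ from $\beta$, equation (2.5) with $j$ large gives $\beta(i)=0$ for all $i$.

(2) For $F\in(XYZ)^q\C[X,Y,Z]$, consider
$$\psi\big(((\theta_Y-\theta_X)F)(X,X,Y)\big)+
\psi\big(((\theta_Z-\theta_X-\theta_Y-w)F)(X,Y,1)\big).$$
Equation (2.6) says that the sum of this expression over the three cyclic
permutations of the variables of $F$ is zero. The six terms are attached to the
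planes $X=Y$, $Y=Z$, $Z=X$, $X=1$, $Y=1$, $Z=1$, and a term is zero if $F$ vanishes
to second order on its plane.

First take
$$F=(Z-1)(XYZ)^q(X-Y)^2(X-Z)^2(Y-Z)^2(X-1)^2(Y-1)^2H(X,Y)$$
with $H$ arbitrary. Only the plane $Z=1$ contributes, so $\psi$ vanishes on
$(X-Y)^2J$. If $G\in J$ and $G^\sharp=0$, then the skew-symmetric part of $G$ lies
in $(X-Y)^2J$, and therefore $\psi(G)=0$. Thus $\psi(G)=\beta(G^\sharp)$ on $J$ for
some $\beta$. Subtracting $d_w\beta$, we may assume that $\psi(J)=0$.

Next take
$$F=(Y-X)(XYZ)^q(X-1)^4(Y-1)^4(X-Z)^2(Y-Z)^2H(X,Z).$$
The plane $Z=1$ contributes a value of $\psi$ on $J$, so only the plane $X=Y$
remains. Hence $\psi$ vanishes on the multiples of $X^{2q+1}Y^q(X-1)^8(X-Y)^4$.
Since $\psi(J)=0$ and $(X-1)^7$ lies in the ideal generated by $(X-Y)^4$ and
$(Y-1)^4$, it vanishes on the multiples of $X^{2q+1}Y^q(X-1)^{15}$. By
skew-symmetry, $\psi(i,j)$ agrees with a polynomial $P(i,j)$ for $i,j>2q$. This
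polynomial satisfies (2.6) identically, and putting $k=0$ gives
$wP=d_w(P(\cdot,0))$. So we may assume that $\psi(i,j)=0$ for $i,j>2q$.

Now fix $k$ with $q\leq k\leq2q$. For $i,j>2q$, equation (2.6) reads
$d_{k+w}(\psi(\cdot,k))=0$. By (1), $\psi(i,k)=\gamma_k(i-k-w)$ for $i>2q$. Let
$\beta(k)=\gamma_k$ for $k\leq2q$ and $\beta(k)=0$ otherwise. Subtracting $d_w\beta$,
we get $\psi(i,k)=0$ for $i>2q$ and all $k$. Finally, equation (2.6) with $k$ large
gives $\psi(i,j)=0$ for all $i,j$.\hfill$\Box$

\section{Graded Lie algebras of maximal class}

In this section we fix a Lie algebra $\g(q,\mu)$. We begin by showing that the
poles of a thread sequence have bounded order.

{\bf Lemma 3.1.} Let $\mathbb F\supset\C$ be a field with a non-archimedean absolute
value which is trivial on $\C$. Then every thread sequence $(b(k))_{k\geq0}$ in
$\mathbb F$ is bounded.

{\bf Proof.} Suppose not, and put $B(l)=\max(1,|b(0)|,\ldots,|b(l)|)$. We can choose
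$l$ such that
$$|b(l)|>B(l-1),\qquad B(l-q)>B(q-1).$$
Take $\pi\in\mathbb F$ with $|\pi|=B(l-q)>1$. For $0\leq k\leq l-q$, let $h(k)$ be
the image of $b(k)/\pi$ in the residue field, and define $h_i(k)$ as in Definition
2.5. Let $m$ be the least index with $h(m)\neq0$. Then $q\leq m\leq l-q$. Let $p$ be
the least index in $[m+q,l-q]$ with $h(p)\neq0$, and let $p=l$ if there is none.

Consider equation (2.3) with $k\geq0$ and $k+i+j+q=p$. Its left side is an integral
combination of products $b(k')b(k'')$ with $k'+q\leq k''\leq p$. The products with
$k''=p$ add up to
$$b(p)\big((-1)^ib_j(k)-(-1)^jb_i(k)\big).$$
If $p\leq l-q$, divide the equation by $\pi^2$ and reduce. The products with $k''<p$
disappear, since either $k'<m$ or $m+q\leq k''<p$. If $p=l$, divide by $\pi b(l)$
and reduce. These products disappear again, since $|b(k')|\leq|\pi|$ and
$|b(k'')|<|b(l)|$. In both cases the right side reduces to zero because $|\pi|>1$.
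Therefore, with $T=p-q$, we have
$$(-1)^ih_i(T-i-j)=(-1)^jh_j(T-i-j),\qquad i+j\leq T.$$
For $j=0$, this says that the polynomial $E(z)=\sum_{n=0}^Th(T-n)z^n/n!$ satisfies
$$E(z)\equiv e^zE(-z)\pmod{z^{T+1}}.$$

On $[0,T]$ the sequence $h$ vanishes outside $[m,m+q-1]$, and $m\leq T$. Hence
$E(z)=z^nP(z)$, where $P\neq0$ has degree $d\leq q-1$ and $n+d=T-m$. So the series
$P(z)-(-1)^ne^zP(-z)$ vanishes at $0$ to order at least
$$T+1-n=m+d+1\geq2d+2.$$
But it is a nonzero series annihilated by
$(\frac d{dz})^{d+1}(\frac d{dz}-1)^{d+1}$, an operator of order $2d+2$. This is
impossible in characteristic zero.\hfill$\Box$

{\bf Lemma 3.2.} Suppose that $q\geq5$ and that $\mu$ does not have finite support.
Then there is a cocycle pair $(\nu,R)$ with $\deg R=2$.

{\bf Proof.} Let $\mathscr S$ be the algebra of complex sequences modulo the
sequences which are eventually zero. It has no nonzero nilpotent elements. For
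$k\in\Z$, let $b(k)\in\mathscr S$ be the class of $n\mapsto c(0,n+k)$. By equation
(2.2), $b$ is a thread sequence. Let $\mathscr A$ be the unital subalgebra generated
by the $b(k)$ with $k<0$.

{\it (I).} $b(0)\notin\mathscr A$.

Otherwise, by shifting, every $b(k)$ is a polynomial in a fixed number of its
predecessors. So the algebra $\mathscr B=\C[b(0),b(1),\ldots]$ is finitely generated
and reduced. Let $\mathfrak p$ be one of its finitely many minimal primes. Choose a
normal projective variety containing the normalization of
${\rm Spec}(\mathscr B/\mathfrak p)$ as an open subset. The images of the $b(k)$,
$k\geq0$, have poles only along the finitely many prime divisors outside this subset.
By Lemma 3.1, the orders of these poles are bounded. Hence the images span a
finite-dimensional space. As $\mathscr B$ embeds in the product of the algebras
$\mathscr B/\mathfrak p$, there is a nontrivial relation
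$\sum_{k\geq0}\gamma_kb(k)=0$. It means that $t^n(\sum_k\gamma_kt^k)\mu=0$ for large
$n$, contrary to the hypothesis.

{\it (II).} Construction of cocycle pairs.

By (I), the annihilator of the class of $b(0)$ in the $\mathscr A$-module
$\mathscr S/\mathscr A$ lies in a maximal ideal $\mathfrak n$ of $\mathscr A$. Since
$\mathscr A$ has at most countable dimension, $\mathscr A/\mathfrak n=\C$. Denote
reduction modulo $\mathfrak n$ by a bar.

For $0\leq l\leq4$, let $U_l\subset\mathscr S/\mathscr A$ be the submodule generated
by $b(0),\ldots,b(l)$. Its localization at $\mathfrak n$ is nonzero. By Nakayama's
lemma there is a nonzero $\mathscr A$-linear map
${\rm res}_l:U_l\rightarrow\mathscr A/\mathfrak n$. We have
$${\rm res}_l\,b_i(l-i)=(-1)^iR_l(i),\qquad\mbox{where }\
R_l(i)=\sum_{n=0}^l(-1)^n\binom in{\rm res}_l\,b(l-n),$$
and $R_l$ is a nonzero polynomial. Put
$$f_l(i,j)=(-1)^{q+1+i}\,\bar b_i(l-q-i-j).$$
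This is defined because $l-q<0$, and it is the array of the functional $\nu_l$ with
$\nu_l(t^j)=(-1)^{q+1}\bar b(l-q-j)$. In particular, $\nu_l=t^{4-l}\nu_4$.

Reducing equation (2.3) with $k=l-2q-i-j-n$, $n\geq0$, modulo $\mathfrak n$, we get
$$f_l(j,n)f_l(i,n+q+j)-f_l(i,n)f_l(j,n+q+i)=c(i,j)f_l(i+j+q,n).$$
So $\nu_l$ defines a module. Next take $k=l-q-i-j$ in equation (2.3). Then $b_i(k)$
and $b_j(k)$ lie in $\mathscr A$, and applying ${\rm res}_l$ gives
$$(-1)^iR_l(i)\bar b_j(k)-(-1)^jR_l(j)\bar b_i(k)=(-1)^{i+j+q}R_l(i+j+q)c(i,j).$$
This is equation (2.4) for $f_l$ and $R_l$. Hence $(\nu_l,R_l)$ is a cocycle pair.

{\it (III).} Some $R_l$ has degree at least two.

Otherwise, apply Proposition 2.6 for $l=4,2,0$. We find three distinct exponents $n$,
one from each of the sets $\{0,1\}$, $\{2,3\}$ and $\{4\}$, such that $(t^n\nu_4,1)$
is a cocycle pair. So there are a functional $\nu$ and integers $0<m<n$ with
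$$\mu=\nu-\nu^*=t^m\nu-(1-t)^m\nu^*=t^n\nu-(1-t)^n\nu^*.$$
Then $\nu$ and $\nu^*$, and hence $\mu$, are annihilated by
$$(t^m-1)((1-t)^n-1)-(t^n-1)((1-t)^m-1).$$
The coefficient of $t$ in this polynomial is $n-m\neq0$, so $\mu$ has finite support,
which is a contradiction.

The lemma now follows by repeated use of Proposition 2.6 (1).\hfill$\Box$

We say that a function of $t>0$ has a regular expansion at $0$ if, near $0$, it is a
finite sum of terms $t^a(\log t)^ng(t)$ with $a\in\C$, $n\geq0$ and $g$ holomorphic.

{\bf Lemma 3.3.} Suppose that there is a cocycle pair $(\nu,R)$ with $\deg R=2$. Then
for large $r$ we have
$$(s^r\mu)(\varphi)=\int_0^1\varphi(t)h(t)\,dt,\qquad\varphi\in\C[t],\eqno(3.1)$$
where $h$ is continuous on $[0,1]$, is analytic on $(0,1)$ and has a regular expansion
at $0$.

{\bf Proof.} We may assume that $R(n)=n^2+\rho n+\tau$. Let $\delta=s\frac d{dt}$. If
$i+j=n$, then the operators $\delta+nt$ and $-\delta+n(1-t)$ multiply $(1-t)^it^j$ by
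$j$ and by $i$ respectively. So equation (2.4) gives
$$\nu\big(R(\delta+nt)\varphi\big)-\nu^*\big(R(-\delta+n(1-t))\varphi\big)
=R(n+q)\mu(\varphi)$$
for all $n\geq\deg\varphi$. Comparing the coefficients of $n^2$, $n$ and $1$, we obtain
$$\nu(t^2\varphi)-\nu^*((1-t)^2\varphi)=\mu(\varphi),\eqno(3.2)$$
$$\nu\big((2t\delta+s+\rho t)\varphi\big)
+\nu^*\big((2(1-t)\delta-s-\rho(1-t))\varphi\big)=(2q+\rho)\mu(\varphi),\eqno(3.3)$$
$$\nu\big((\delta^2+\rho\delta+\tau)\varphi\big)
-\nu^*\big((\delta^2-\rho\delta+\tau)\varphi\big)=R(q)\mu(\varphi).\eqno(3.4)$$

We first bound the moments of $\nu$. Let $u=2t-1$ and $\varphi=us^n$. Since
$\varphi(1-t)=-\varphi(t)$, the left side of each of the equations (3.2)--(3.4) is
twice its first term. Moreover,
$$\delta\varphi=(4n+2)s^{n+1}-ns^n,\qquad
\delta^2\varphi=-(4n+2)(n+1)us^{n+1}+n^2us^n.$$
Put $A_n=(\nu(ts^n),\nu(us^n))\in\C^2$. If $\deg g\leq3$, then $\nu(gs^n)$ is a linear
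function of $(A_n,A_{n+1})$ whose coefficients do not depend on $n$. Eliminate
$\mu(\varphi)$ by (3.2), and divide (3.3) by $n$ and (3.4) by $n^2$. We get
$$\|4A_{n+1}-A_n\|\leq\frac Cn\big(\|A_n\|+\|A_{n+1}\|\big)$$
with a constant $C$. So $A_n$ is bounded. Since $t^2=t-s$ and $(1-t)^2=(1-t)-s$, it
follows that $\nu(t^n)$ and $\nu^*(t^n)$ are $O(2^n)$.

For a functional $\xi$, write $\xi'=\xi\circ\delta$. Let
$\mathscr P=\C[t]\nu+\C[t]\nu^*$ and $\eta=\nu'-(\nu^*)'$. By (3.2), $\mu\in\mathscr P$.
By (3.3), $t\nu'+(1-t)(\nu^*)'\in\mathscr P$. Hence
$$\nu'\in(1-t)\eta+\mathscr P,\qquad(\nu^*)'\in-t\eta+\mathscr P,\qquad
\eta'\in\C[t]\eta+\mathscr P,\eqno(3.5)$$
where the last inclusion follows from the first two and (3.4).

Let $G_\xi(\zeta)=\sum_{n\geq0}\xi(t^n)\zeta^{-n-1}$. For $\xi=\nu,\nu^*,\eta,\mu$ this
series converges when $|\zeta|>2$. We have $G_{t\xi}=\zeta G_\xi-\xi(1)$ and
$G_{\xi'}=-\frac d{d\zeta}G_{s\xi}$. By (3.5), the column vector
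$\mathbf G$ with entries $G_\nu,G_{\nu^*},G_\eta,1$ satisfies a system
$$\zeta(1-\zeta)\frac{d\mathbf G}{d\zeta}=\mathbf A(\zeta)\mathbf G$$
with a polynomial matrix $\mathbf A$. Its only finite singular points are $0$ and $1$,
and both are regular. Since $\mathbf G$ is single-valued for $|\zeta|>2$, it extends
holomorphically to $\C\setminus[0,1]$. It continues analytically across $(0,1)$ from
either side, and it has expansions in powers and logarithms at $0$ and $1$. The same
holds for $G_\mu$, which is a polynomial combination of its entries.

Choose $r$ so large that $(\zeta(1-\zeta))^rG_\mu(\zeta)$ tends to zero at $0$ and $1$.
In the formula
$$\mu(s^r\varphi)=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta|=3}
(\zeta(1-\zeta))^r\varphi(\zeta)G_\mu(\zeta)\,d\zeta,$$
we can then shrink the contour to the two sides of $[0,1]$. This gives
(3.1).\hfill$\Box$

{\bf Lemma 3.4.} Suppose that $q\geq2$ and $\mu(\varphi)=\int_0^1\varphi h\,dt$, where
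$h\neq0$ has the properties stated in Lemma 3.3. Then $h=\gamma(2t-1)s^{q-2}$ for a
constant $\gamma\neq0$, and $\bigoplus_i\C y_i$ is isomorphic to
$\bigoplus_{n\geq q}\C e_n$ as a graded Lie algebra.

{\bf Proof.} For $u,v>0$, put $K(u,v)=(u+v)^{q-1}h(\frac v{u+v})$. This function is
analytic, skew-symmetric and homogeneous of degree $q-1$, and
$$\int_{u+v=w}u^iv^jK(u,v)\,dv=c(i,j)w^{i+j+q}.$$
Hence $c(i,j)c(i+j+q,k)$ is the integral of $u^iv^jw^kK(u,v)K(u+v,w)$ over the triangle
$u+v+w=1$, $u,v,w>0$. By the Jacobi identity, the density of the polynomials and
homogeneity, we get
$$K(u,v)K(u+v,w)=K(v,w)K(u,v+w)+K(u,w)K(u+w,v)\eqno(3.6)$$
for all $u,v,w>0$.

The function $g(v)=K(1,v)$ has a regular expansion at $0$. Choose a class of exponents
modulo $\Z$ which occurs in it, and the highest power of the logarithm which occurs in
this class. Up to a nonzero constant, the coefficient of this power is
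$$g_0(v)=v^a(1+\alpha v+\beta v^2+\cdots).$$
Put $H(u,w)=u^{q-1}g_0(w/u)$. For fixed $u$ and $v$, the functions $K(u,v+w)$ and
$K(u+w,v)$ are holomorphic at $w=0$. So the corresponding part of equation (3.6) is
$$K(u,v)H(u+v,w)=H(v,w)K(u,v+w)+H(u,w)K(u+w,v).\eqno(3.7)$$

The coefficient of $w^a$ in (3.7) gives $(u+v)^p=u^p+v^p$, where $p=q-1-a$. Hence $p=1$
and $a=q-2$. The coefficient of $w^{a+1}$ gives $uK_u+vK_v=-\alpha K$, where subscripts
denote partial derivatives. Hence $\alpha=1-q$. The coefficient of $w^{a+2}$ gives
$$\frac12(uK_{uu}+vK_{vv})+\alpha(K_u+K_v)
+\beta\Big(\frac1u+\frac1v-\frac1{u+v}\Big)K=0.\eqno(3.8)$$
By homogeneity, (3.8) is a linear differential equation of second order for $g$, with
rational coefficients and leading coefficient $\frac12v(1+v)$. It is also satisfied by
$g_0$, and the coefficient of $v^{a-1}$ shows that
$$\tfrac12a(a-1)+\alpha a+\beta=0.$$
Thus $\alpha$ and $\beta$ depend only on $q$.

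The function $K^0(u,v)=(v-u)(\frac{uv}{u+v})^{q-2}$ is homogeneous of degree $q-1$ and
satisfies (3.6). So the same argument shows that it satisfies the same equation (3.8).
Both $K(1,v)$ and $K^0(1,v)$ vanish at the nonsingular point $v=1$. Therefore
$K=\gamma K^0$, that is, $h=\gamma(2t-1)s^{q-2}$. Euler's beta integral now gives
$$c(i,j)=\gamma(j-i)\frac{(i+q-2)!\,(j+q-2)!}{(i+j+2q-2)!},$$
and $y_i\mapsto\gamma\,(i+q-2)!\,e_{i+q}$ is the required isomorphism.\hfill$\Box$

{\bf Lemma 3.5.} If $\mu$ has finite support, then
$\mu=\gamma(\varepsilon_1-\varepsilon_0)$ for some $\gamma\in\C$.

{\bf Proof.} Let $T$ be the support of $\mu$ with $0$ and $1$ removed. It is stable
under $\tau\mapsto1-\tau$. Suppose that $T\neq\emptyset$. For large $i$ and $j$,
$$c(i,j)=\sum_{\tau\in T}(1-\tau)^i\tau^jP_\tau(i,j)$$
with nonzero polynomials $P_\tau$. So for large $i,j,k$, equation (2.2) is an identity
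between exponentials $u^iv^jw^k$ with polynomial coefficients. The triples $(u,v,w)$ in
the two products on its left side are respectively
$$(1-\tau_2,(1-\tau_1)\tau_2,\tau_1\tau_2)\quad\mbox{and}\quad
((1-\tau_1)\tau_2,1-\tau_2,\tau_1\tau_2),\qquad\tau_1,\tau_2\in T,$$
and those on its right side have $w\in T$. In the first product, different pairs
$(\tau_1,\tau_2)$ give different triples, and each has a nonzero coefficient. The term
with $\tau_1=\tau_2=\tau$ must be matched elsewhere. Hence for every $\tau\in T$,
$$\tau^2\in T,\quad\mbox{or}\quad\tau^2=\tau_1\tau_2\ \mbox{ with }\
\tau_1,\tau_2\in T,\ \ \tau_2=1-\tau+\tau^2.\eqno(3.9)$$

If $T$ contains a point of modulus greater than $1$, let $T_0$ be the set of its points
of largest modulus. Otherwise let $T_0$ be the set of its points of smallest modulus. For
$\tau\in T_0$ we have $|1-\tau|\leq|\tau|$ in the first case and $|1-\tau|\leq1$ in the
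second. So ${\rm Re}\,\tau>0$. Moreover, $\tau^2\notin T$. This is clear unless all points
of $T$ have modulus $1$, and then $T$ consists of the two primitive sixth roots of unity,
for which it is also true.

Take $\tau\in T_0$ with the largest argument in $(-\pi/2,\pi/2)$. In (3.9), both $\tau_1$
and $\tau_2$ lie in $T_0$, and their arguments add up to $2\arg\tau$. Thus $\tau_2=\tau$,
which gives $\tau=1$. This contradiction shows that $T=\emptyset$.

Consequently $c(i,k)$ agrees, for large $k$, with a polynomial $p_i(k)$, and
$p_{i+1}(k)=p_i(k)-p_i(k+1)$. Suppose that $p_0\neq0$ has degree $n$. Then $p_n$ is a
nonzero constant and $p_{n+q}=0$. Equation (2.2) with $(i,j)=(0,n)$ gives
$p_0(k+n+q)=p_0(k)$. So $p_0$ is in all cases a constant $\gamma$, that is, the part of
$\mu$ supported at $1$ is $\gamma\varepsilon_1$. Since $\mu^*=-\mu$, the lemma
follows.\hfill$\Box$

{\bf Theorem 3.6.} For every $q\geq2$ there are, up to graded isomorphism, exactly three
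graded Lie algebras of maximal class of type $q$:

$-$ the algebra $\mathfrak m_0^q$, in which $[y_i,y_j]=0$ for all $i,j$;

$-$ the algebra $\mathfrak m_q$, in which $[y_0,y_j]=y_{j+q}$ and $[y_i,y_j]=0$ for
$i,j\geq1$;

$-$ the subalgebra $W^q=\C e_1\oplus\bigoplus_{n\geq q}\C e_n$ of the Witt algebra.

\noindent The third case occurs if and only if $s^r\mu\neq0$ for all $r$.

{\bf Proof.} If $\mu$ has finite support, then Lemma 3.5 gives $\mathfrak m_0^q$ or, after
rescaling the $y_i$, the algebra $\m@ifdefined{}$%
$\mathfrak m_q$. In these cases $s\mu=0$.

Suppose that $\mu$ does not have finite support. By Lemmas 3.2 and 3.3, applied to
$\g(q+3,s^3\mu)$, some $\g(q+r,s^r\mu)$ satisfies the hypothesis of Lemma 3.4. So the ideal
$\bigoplus_{i\geq r}\C y_i$ can be identified with $\bigoplus_{n\geq q+r}\C e_n$. By
Proposition 2.7 (1), an element of degree $w$ acts on this ideal as a unique multiple of
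$\ad e_w$. This defines a graded homomorphism $\g(q,\mu)\rightarrow W^q$. The image of $x$
is nonzero, and so is the image of each $y_i$, because $(\ad x)^ry_i=y_{i+r}$. Hence it is
an isomorphism.

The sum of the components of degree at least $q$ is abelian in the first algebra, solvable
but not abelian in the second, and not solvable in the third. So the three algebras are
distinct.\hfill$\Box$

{\bf Example 3.7.} For $q=2$, Theorem 3.6 gives the three algebras of \cite{F} and
\cite{SZ}, and for $q=3$ it gives those of \cite{BKT}.

In $W^2$, take $x=e_1$ and $y_j=j!\,e_{j+2}$. Then $c(0,j)=\frac j{(j+1)(j+2)}$, whose first
pole is at $j=-2$. The construction in Lemma 3.2 with $l=0$ gives
$f_0(0,j)=\frac{j+4}{(j+2)(j+3)}$. The resulting left-symmetric product is
$$e_me_n=\frac{(n+2m-2)(n-1)}{m+n-1}\,e_{m+n},\qquad m,n\geq2.$$
This is the formula for the algebra $V_{\alpha,\epsilon}$ of \cite{KCB} at $\alpha=-2$,
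$\epsilon=-1$, where it is singular on the full Witt algebra.\hfill$\Box$

\section{Pro-nilpotent Lie algebras of finite coclass}

In this section, $L$ is an infinite-dimensional pro-nilpotent Lie algebra of finite coclass.
Fix $m\geq2$ such that $\dim L^n/L^{n+1}=1$ for all $n\geq m$.

{\bf Lemma 4.1.} There are $x\in L$, a topological basis $\{y_i\}$ of $L^m$ with
$y_i\in L^{m+i}$, and functionals $\mu_d=-\mu_d^*$ $(d\geq m)$ such that
$$[x,y_i]=y_{i+1},\qquad
[y_i,y_j]=\sum_{d\geq m}\mu_d\big((1-t)^it^j\big)\,y_{i+j+d}.\eqno(4.1)$$
If $r\geq0$ and $d$ is the least index with $s^r\mu_d\neq0$, then the leading terms of the
brackets of $x,y_r,y_{r+1},\ldots$ define the Lie algebra $\g(d+r,s^r\mu_d)$.

{\bf Proof.} For each $n\geq m$, the elements of $L/L^2$ which induce the zero map
$L^n/L^{n+1}\rightarrow L^{n+1}/L^{n+2}$ form a proper subspace. A finite-dimensional complex
vector space is not a countable union of proper subspaces, so there is $x\in L$ for which all
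these maps are bijective. Take $y_0\in L^m\setminus L^{m+1}$ and $y_i=(\ad x)^iy_0$. Then
$[y_i,y_j]\in L^{2m+i+j}$, and the coefficients have the form (2.1) since $\ad x$ is a
derivation. For the last assertion, note that
$$[y_{r+i},y_{r+j}]=(s^r\mu_d)\big((1-t)^it^j\big)\,y_{r+(i+j+d+r)}+\mbox{higher terms},$$
and take the leading term of the Jacobi identity.\hfill$\Box$

{\bf Lemma 4.2.} Suppose that some $\mu_d$ is not annihilated by any power of $s$. Then there
is a homomorphism of $L$ onto some $W(q,\alpha)$ which is injective on $L^n$ for large $n$.

{\bf Proof.} Take the least such $d$, and choose $r$ so that $s^r$ annihilates all the preceding
functionals. Put $p=d+r$ and $N=L^{m+r}$. By Lemma 4.1 and Theorem 3.6, after rescaling and
renumbering $y_r,y_{r+1},\ldots$, we get a topological basis $\{a_i\mid i\geq p\}$ of $N$ with
$$[a_i,a_j]=(j-i)a_{i+j}+\sum_{w\geq1}\psi_w(i,j)a_{i+j+w}.$$
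By the Jacobi identity, the first nonzero $\psi_w$ satisfies equation (2.6). So
$\psi_w=d_w\beta$ by Proposition 2.7 (2). Replacing $a_i$ by $a_i+\beta(i)a_{i+w}$ removes
$\psi_w$ and does not affect the lower terms. These changes of basis converge as $w$ increases.
Therefore $N\cong W_p$ as a filtered Lie algebra.

Each element of $L$ acts on $N$ by a continuous derivation which raises the filtration. Applying
Proposition 2.7 (1) to its homogeneous components, we see that this derivation is $\ad v$ for a
unique $v\in W_1$. We obtain a homomorphism $L\rightarrow W_1$ which maps $N$ isomorphically onto
$W_p$. Let $\bar L$ be its image. The image $\bar x$ of $x$ does not lie in $W_2$, because
$\ad x$ raises the filtration by exactly one.

Let $q\geq2$ be the largest integer with $\bar L\cap W_2\subset W_q$. Taking brackets with
$\bar x$, we find elements of $\bar L$ in $W_n\setminus W_{n+1}$ for all $n\geq q$. Since
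$\bar L\supset W_p$, it follows that $\bar L=\C\bar x+W_q$. By the classical normal form of a
formal vector field with a double zero, a formal change of the coordinate $z$ carries
$\C\bar x$ to $\C(e_1+\alpha e_2)$ for some $\alpha\in\C$. Rescaling $z$, we can make
$\alpha\in\{0,1\}$. These changes preserve $W_q$, so $\bar L\cong W(q,\alpha)$.\hfill$\Box$

In the remaining case every $\mu_d$ is annihilated by a power of $s$. We have to show that one
power suffices for all $d$.

{\bf Lemma 4.3.} Suppose that every $\mu_d$ is annihilated by a power of $s$. Then $L^n$ is
abelian for large $n$.

{\bf Proof.} Suppose not. Then for each $i$ there is a least $d_i$ with $s^i\mu_{d_i}\neq0$. By
Lemmas 4.1 and 3.5, $s^i\mu_{d_i}=\gamma_i(\varepsilon_1-\varepsilon_0)$ with $\gamma_i\neq0$. In
particular $d_{i+1}>d_i$. Putting $q_i=d_i+i$, we have $q_0\geq2$ and
$$q_{i+1}\geq q_i+2,\qquad
[y_i,y_j]=\gamma_iy_{j+q_i}+\mbox{higher terms}\quad(j>i).\eqno(4.2)$$

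Let $\mathscr D$ be the associative algebra of formal series $\sum_{n\geq0}S^np_n(k)$, where the
$p_n$ are polynomials and $p(k)S=Sp(k+1)$. The order of a series is the least $n$ with
$p_n\neq0$. For $u\in\C x+L^m$ and $n\geq0$, the coefficient of $y_{k+n}$ in $[u,y_k]$ agrees for
large $k$ with a polynomial $p_n(k)$, by the hypothesis on the $\mu_d$. Put
$\rho(u)=\sum_nS^np_n(k)$. Each coefficient in the identity $\ad[u,v]=[\ad u,\ad v]$ involves only
finitely many of these polynomials. So $\rho$ is a homomorphism of Lie algebras into $\mathscr D$.
By (4.2),
$$\rho(y_j+\mbox{higher terms})=\gamma_jS^{q_j}+\mbox{higher terms}.\eqno(4.3)$$

We shall use the following observation. Let $A\in\mathscr D\setminus\C[[S]]$, and let $S^ap(k)$ be
its first term with a nonconstant coefficient. If $\phi\in\C[[S]]$ has the leading term
$\gamma S^n$ with $n\geq1$, then $[A,\phi]$ has the nonzero leading term
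$$\gamma S^{a+n}\big(p(k+n)-p(k)\big).\eqno(4.4)$$

Fix $i$ with $q_i>2q_0$. Every polynomial has the form $p(k+q_i)-p(k)$. So, after conjugating
$\rho$ successively by suitable elements $1+S^ap(k)$, $a=1,2,\ldots$, we may assume that
$\rho(y_i)=\gamma_iS^{q_i}$ exactly. Equation (4.3) is not affected.

Let $j>i$. By (4.2) and (4.3), the order of $[\rho(y_i),\rho(y_j)]$ is $q_{j+q_i}$. Hence, by (4.4),
we can write $\rho(y_j)=\phi_j+B_j$, where $\phi_j\in\C[[S]]$ and the order of $B_j$ is
$$q_{j+q_i}-q_i\geq q_{j+q_0}+2(q_i-q_0)-q_i>q_{j+q_0}.\eqno(4.5)$$
In particular, the leading term of $\phi_j$ is $\gamma_jS^{q_j}$.

Let $(u,\lambda,n)$ be either $(x,1,1)$ or $(y_0,\gamma_0,q_0)$. Then
$[u,y_j]=\lambda y_{j+n}+\mbox{higher terms}$, so the leading term of $[\rho(u),\rho(y_j)]$ is
$\lambda\gamma_{j+n}S^{q_{j+n}}$. By (4.5), it is also the leading term of $[\rho(u),\phi_j]$. Thus
$\rho(u)\notin\C[[S]]$. If $p$ is its first nonconstant coefficient, then (4.4) gives
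$$\lambda\gamma_{j+n}=\gamma_j\big(p(k+q_j)-p(k)\big).$$
So $p$ has degree one. Since $p$ does not depend on $j$, there are nonzero constants $\kappa$ and
$\kappa'$ such that
$$\gamma_{j+1}=\kappa q_j\gamma_j,\qquad\gamma_{j+q_0}=\kappa'q_j\gamma_j\qquad
\mbox{for all }j>i.$$
Iterating the first equation and comparing it with the second, we find that the product
$q_{j+1}q_{j+2}\cdots q_{j+q_0-1}$ does not depend on $j$. As $q_0\geq2$, this contradicts
(4.2).\hfill$\Box$

{\bf Lemma 4.4.} Suppose that $L^n$ is abelian for large $n$. Then there is a homomorphism of $L$
onto some $M(V,\lambda)$ which is injective on $L^n$ for large $n$.

{\bf Proof.} Increasing $m$, we may assume that $L^m$ is abelian. Identify it with $\C[[D]]$ by
$y_i=D^i$. Then $L$ acts on $\C[[D]]$ through the nilpotent Lie algebra $L/L^m$, by operators which
raise the filtration, and $x$ acts as multiplication by $D$. The continuous operators commuting
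with $D$ are the multiplications by power series.

All the operators coming from $L$ commute with $D$. Otherwise, by nilpotency, one of them, say $A$,
is such that $[A,D]$ is nonzero and commutes with $D$. Then $[A,D]=\phi\in D^2\C[[D]]$, and
$[A,g]=\phi\,\frac{dg}{dD}$ for $g\in\C[[D]]$. Hence $(\ad A)^nD\neq0$ for all $n$, which contradicts
nilpotency.

Thus $u\in L$ acts as multiplication by a series $\sigma(u)\in D\C[[D]]$. The space $V=\sigma(L)$ is
finite-dimensional and contains $D$, and $\sigma(L^2)=0$. Put
$$\chi(u)=D^{-n}\big((\ad x)^nu\big)\in\C((D)),$$
which does not depend on $n\geq m$. Take $n\geq2m$ and expand $(\ad x)^n[u,v]$ by the Leibniz rule.
Every term except the first and the last lies in $[L^2,L^m]=0$. So
$$\chi([u,v])=\sigma(u)\chi(v)-\sigma(v)\chi(u).$$
Therefore $(\sigma,\chi)$ is a homomorphism $L\rightarrow V\oplus\C((D))$. It is the identity on $L^m$
and sends $x$ to $(D,0)$. Let $\bar L$ be its image.

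The space $\bar L\cap\C((D))$ is stable under multiplication by $D$ and contains $\C[[D]]$ with finite
codimension. So it equals $D^{-r}\C[[D]]$ for some $r\geq0$. Replacing $\chi$ by $D^r\chi$, we may
assume that it equals $\C[[D]]$. If $(v,g)\in\bar L$, then taking the bracket with $(D,0)$ gives
$Dg\in\C[[D]]$. Hence $\bar L=M(V,\lambda)$, where $\lambda(v)$ is the coefficient of $D^{-1}$ in
$g$.\hfill$\Box$

For $(V,\lambda)$ as in Example 2.3, put $V_\lambda=\{v\in V\cap D^2\C[[D]]\mid\lambda(v)=0\}$.

{\bf Theorem 4.5.} Let $L$ be an infinite-dimensional pro-nilpotent complex Lie algebra of finite
coclass $r$. Then $\dim Z_\infty(L)<r$, and $L/Z_\infty(L)$ is isomorphic to one of the algebras
$$W(2,0);\qquad W(q,\alpha),\ \ q\geq3,\ \alpha\in\{0,1\};\qquad M(V,\lambda).$$
The only isomorphisms among them are the following: $M(V,\lambda)\cong M(V',\lambda')$ if and only if a
formal change of the variable $D$ carries the pair $(V,V_\lambda)$ to $(V',V'_{\lambda'})$.

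{\bf Proof.} By Lemmas 4.2--4.4, $L$ has an ideal $I$ such that $L/I$ is in the list and $I\cap L^n=0$
for large $n$. The second property shows that $I$ is finite-dimensional and lies in a term of the upper
central series. Since $L/I$ has zero center, $I=Z_\infty(L)$. It also shows that $r$ is the sum of
$\dim I$ and the coclass of $L/I$. Hence $\dim I<r$.

It remains to determine the isomorphisms. They preserve the lower central series, so they are continuous.
No $W(q,\alpha)$ is isomorphic to any $M(V,\lambda)$, since it is not solvable.

{\it Case (I).} $L=W(q,\alpha)$.

The largest $n$ with $[L^2,L^2]\subset L^n$ is $q+4$. So $q$ is an invariant. Let $q\geq3$. By Proposition
2.7 (1), any derivation of $L$ agrees on $L^2=W_{q+1}$ with $\ad v$ for some $v=\gamma e_0+v_1$, where
$v_1\in W_1$. It then agrees with $\ad v$ on $L$, because the centralizer of $W_{q+1}$ in $W_1$ is zero. If
$\alpha=1$, then
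$$[v,e_1+e_2]\equiv\gamma(e_1+2e_2)\pmod{W_3}$$
forces $\gamma=0$. So every derivation of $W(q,1)$ is zero on $L^2/L^3$, whereas the derivation $\ad e_0$
of $W(q,0)$ is not.

{\it Case (II).} $L=M(V,\lambda)$.

The ideal $N=\C[[D]]$ is the centralizer of $L^2$. The closed unital associative algebra generated by the
action of $L$ on $N$ is $\C[[D]]$, and the image of $L$ in it is $V$. An element $(v,g)\in L$ with
$v\in D^2\C[[D]]$ has $\lambda(v)=0$ if and only if $[(v,g),L]\subset[N,L]$. So an isomorphism induces a
change of variable with the stated property.

Conversely, after applying such a change of variable to $V\oplus\C((D))$, we have two subalgebras given by
the formula of Example 2.3 for the same space $V$ and two linear forms on $V$. These forms have the same
kernel on $V\cap D^2\C[[D]]$. The automorphisms
$$(v,g)\mapsto(v,ag+bvD^{-2}),\qquad a,b\in\C,\ a\neq0,$$
of $V\oplus\C((D))$ multiply the linear form by $a$ and add to it $b$ times the coefficient of $D$ in $v$.
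Hence one of them carries the first subalgebra onto the second.\hfill$\Box$

{\bf Corollary 4.6.} The infinite-dimensional pro-nilpotent complex Lie algebras of maximal class are the
algebras $W(q,\alpha)$ and the metabelian algebras with a topological basis $\{x,y_0,y_1,\ldots\}$ and the
brackets
$$[x,y_i]=y_{i+1}\ \ (i\geq0),\qquad[y_0,y_j]=\sum_{d\geq2}\phi_d\,y_{j+d},\quad[y_i,y_j]=0\ \ (i,j\geq1),$$
where the $\phi_d\in\C$ are arbitrary.

{\bf Proof.} For $r=1$ the hypercenter is zero. By Example 2.3, $M(V,\lambda)$ has coclass one in two cases.
The first is $V=\C D$, which gives $\phi_d=0$ for all $d$. The second is $V=\C D+\C\phi$ with
$\phi=\sum_{d\geq2}\phi_dD^d\neq0$ and $\lambda(\phi)=1$. There we take $x=(D,0)$, $y_0=(\phi,D^{-1})$ and
$y_j=(0,D^{j-1})$ for $j\geq1$.\hfill$\Box$

As in the case of $p$-groups, the infinite objects govern the upper quotients of the large finite ones.

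{\bf Corollary 4.7.} For any positive integers $r$ and $n$ there is an integer $n_0$ with the following
property. If $\g$ is a finite-dimensional nilpotent complex Lie algebra of coclass at most $r$ and class at
least $n_0$, then $\g/\g^{n+1}$ has an ideal of dimension less than $r$ whose quotient is either metabelian or
isomorphic to $W(q,\alpha)/W_{q+n}$ for some $\alpha$ and some $q\leq n$.

{\bf Proof.} Otherwise there is a sequence of counterexamples $\g_1,\g_2,\ldots$ whose classes tend to infinity.
Fix a nonprincipal ultrafilter on the positive integers. The ultrapower of $\C$ is an algebraically closed field
of characteristic zero and of the cardinality of the continuum, so it is isomorphic to $\C$. Let $G_k$ be the
ultraproduct of the algebras $\g_i/\g_i^{k+1}$. It has class $k$ and dimension at most $k+r$, and
$G_k=G_{k+1}/G_{k+1}^{k+1}$. So Theorem 4.5 applies to $\varprojlim G_k$. Since $W(q,\alpha)/W_{q+n}$ is
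metabelian for $q>n$, the algebra $G_n$ has an ideal as in the statement. The existence of such an ideal is a
first-order condition on the structure constants, because only finitely many algebras $W(q,\alpha)/W_{q+n}$ are
involved and they are defined over $\mathbb Q$. By \L o\'s's theorem, it holds for some $\g_i/\g_i^{n+1}$, which
is a contradiction.\hfill$\Box$

{\bf Remark 4.8.} The proof of Corollary 4.7 gives no explicit value of $n_0$. Characteristic zero is essential
throughout: over a field of positive characteristic there are uncountably many graded Lie algebras of maximal
class, even among those generated in degree one (\cite{CMN}).

\end{document}
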